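\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\bigskip\noindent\textsf{#1}\ }

\title{Perfect sets of random reals by limits and majorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Brendle and Judah that a
perfect set of random reals can be added without adding a dominating real. It
rests on one elementary lemma about ultrafilter limits in the random algebra
$\BB$. The same lemma, together with a majority vote, yields short proofs of
their two other theorems: $\BB\times\BB$ adds neither a dominating real nor a
perfect set of random reals.
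\end{abstract}

\section*{Introduction}

This note is about what a perfect set of random reals brings with it. Let
$V\subseteq W$ be models of ZFC. A real of $W$ is \emph{random} over $V$ iff it
lies in no Borel null set coded in $V$. A function in $\omega^\omega\cap W$ is
\emph{dominating} over $V$ iff it is eventually above each member of
$\omega^\omega\cap V$. A \emph{perfect set of random reals} is a perfect tree
$T\subseteq 2^{<\omega}$ in $W$ whose branches are all random over $V$.

\head{The results and the plan of the paper.}
Bartoszy\'nski and Judah [BJ, Theorem 2.7] obtained such a tree by adding a
dominating real and then a random real. Brendle and Judah [BrJ] showed that the
dominating real can be dispensed with. This is their main theorem, and we prove
it in 1.1--1.5.

\medskip
\textsc{Theorem 1.} \emph{There is a ccc p.o.\ which adds a perfect set of
random reals and keeps every unbounded family of $\omega^\omega\cap V$
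unbounded. In particular, it adds no dominating real.}

\medskip
\noindent We use the p.o.\ of [BrJ]. The argument given there passes to a dense
subset, equips it with a height function, and builds finite covers of the
conditions incompatible with a given finite set, by a case analysis and an
induction. K\"onig's Lemma and a lower bound property for decreasing chains
then turn the covers into a statement about maximal antichains. We replace all
of this by one formula for the limit of a sequence of conditions (1.3). In
particular, we never have to describe when two conditions are incompatible.

The formula also gives the next result (1.6), which [BrJ] attributes to
Shelah.

\medskip
\textsc{Theorem 2.} \emph{Forcing with $\BB\times\BB$ adds no dominating real.}

\medskip
\noindent The longest argument in [BrJ] is the one for the following theorem.
It involves diagonal chains of all finite orders, a finitely additive measure
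on the completion of $\BB\times\BB$, and two backward inductions on estimates.
In \S\,2 we derive the theorem from the proof of Theorem 2 and Markov's
inequality.

\medskip
\textsc{Theorem 3.} \emph{Forcing with $\BB\times\BB$ adds no perfect set of
random reals.}

\medskip
\noindent In \S\,3 we extend Theorems 2 and 3 to any number of factors.

\head{Earlier work.}
Using ultrafilter limits to exclude dominating reals is an idea of Miller
[Mi]. Mej\'\i a [Me] extracted from it the notion of a Fr\'echet-linked set,
and showed that measure algebras are countable unions of such sets. Lemma 1.2
belongs to this theory (see [Me], [BCM]); we include its proof, and claim no
novelty for it or for Theorem 2. For ccc p.o.s, being Fr\'echet-linked is
equivalent to the antichain property used in [BrJ] (see [Ca]). So our
contribution to Theorem 1 is the direct verification in 1.3 and 1.5, which we
have not found in the literature.

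In \S\,2 we keep the plan of meeting a tree with small clopen sets found by
averaging. It comes from [BrJ] and from Cicho\'n's proof that $\BB$ adds no
perfect set of random reals [BJ, Theorem 2.1]. Averaging over conditions that
nearly fill a fixed basic clopen set is familiar from Shelah's work [Sh]. The
step which shortens the proof is to take the majority of such conditions. None
of the results of these papers is assumed below.

\head{Notation.}
For $s\in2^{<\omega}$, the \emph{basic set} $[s]$ consists of all
$x\in 2^\omega$ extending $s$. For a tree $T$, we write $[T]$ for its set of
branches and $T_s$ for the tree of its nodes comparable with $s$. Perfect trees
are nonempty. The usual measure on $2^\omega$ is $\mu$, and $\BB$ is the
complete ccc Boolean algebra of Borel sets modulo null sets. Conditions of
$\BB\times\BB$ are pairs of nonzero elements of $\BB$. Stronger conditions are
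smaller, and names carry a dot. We fix a nonprincipal ultrafilter $\UU$ on
$\omega$; \emph{for almost all $j$} means for a set of $j$ that belongs to
$\UU$.

\section*{\S\,1\quad Avoiding dominating reals}

\head{1.1}
A subset $Q$ of a p.o.\ $\QQ$ is \emph{Fr\'echet-linked} iff for every sequence
$\langle p_j;\ j\in\omega\rangle$ in $Q$ there is $p\in\QQ$ such that each
$q\le p$ is compatible with $p_j$ for infinitely many $j$.

\head{1.2} \textsc{Lemma.}
\emph{(i) If $Q$ is Fr\'echet-linked and $\dot n$ names a natural number, then
for all large enough $n$, no member of $Q$ forces $\dot n>n$.}

\emph{(ii) If $\QQ$ is the union of Fr\'echet-linked sets $Q_i$
$(i\in\omega)$, then $\QQ$ is ccc and keeps every unbounded family
$F\subseteq\omega^\omega$ unbounded.}

\begin{proof}
(i) Otherwise there are $p_j\in Q$ forcing $\dot n>j$, for all $j$. Take $p$ as
in 1.1. An extension of $p$ deciding $\dot n$ is compatible with only finitely
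many $p_j$, a contradiction.

(ii) Given a sequence $\langle p_j\rangle$ in $Q_i$, take $p$ as in 1.1. Some
$q$ extends both $p$ and one of the $p_j$, and this $q$ is compatible with
$p_{j'}$ for some $j'\ne j$. So $Q_i$ contains no infinite antichain, and $\QQ$
is ccc.

Let $\dot f$ name an element of $\omega^\omega$. By (i), choose $g(m)$ so that
no member of $Q_0\cup\dots\cup Q_m$ forces $\dot f(m)>g(m)$. Pick $h\in F$ with
$h(m)>g(m)$ for infinitely many $m$. A condition in $Q_i$ cannot force
$\dot f(m)\ge h(m)$ at any such $m\ge i$. Hence no condition forces this
inequality for all $m$ beyond a given point, and $\dot f$ is forced not to
dominate $h$.
\end{proof}

\head{1.3} \textsc{Lemma.}
\emph{Given $B_j\in\BB$ $(j\in\omega)$, define their limit by
\[
B:=\bigwedge_{X\in\UU}\ \bigvee_{j\in X}B_j .
\]
Then}

\emph{(i) $\mu(A\wedge B)\ge\inf_j\mu(A\wedge B_j)$ for every $A\in\BB$;}

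\emph{(ii) if $0\ne C\le B$, then $C\wedge B_j\neq0$ for almost all $j$.}

\begin{proof}
(i) The joins $\bigvee_{j\in X}B_j$ form a downward directed family, so by the
ccc $B$ is the infimum of a decreasing sequence of them. Each of them satisfies
the inequality in place of $B$. Hence so does $B$.

(ii) Otherwise $X=\{j;\ C\wedge B_j=0\}$ is in $\UU$. Then $C$ is both below
$\bigvee_{j\in X}B_j$ and disjoint from it.
\end{proof}

\head{1.4} \emph{The p.o.\ for Theorem 1.}
For $B\in\BB$ let $\tr_n(B):=\{s\in2^n;\ B\wedge[s]\ne0\}$. Note that
$\tr_n(B)$ determines $\tr_i(B)$ for $i\le n$. Let $\PP$ consist of all pairs
$(B,n)$ with $0\ne B\in\BB$ and $n\in\omega$, ordered by
\[
(C,m)\le(B,n)\iff C\le B,\quad m\ge n,\quad \tr_n(C)=\tr_n(B).
\]
For a generic filter $G$, let $T$ be the tree
$\bigcup\{\tr_i(B);\ (B,n)\in G,\ i\le n\}$. Any two members of $G$ have a
common extension, so
\begin{equation}
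B\wedge[s]\ne0\quad\text{whenever }s\in T\text{ and }(B,n)\in G.\tag{$*$}
\end{equation}

The tree $T$ is perfect. Indeed, given $(B,n)$ and $i$, for all large $m$ each
node of $\tr_i(B)$ has two extensions in $\tr_m(B)$, because $\mu$ has no
atoms. As $(B,m)\le(B,n)$, genericity and $(*)$ show that each node of
$T\cap2^i$ has two incomparable extensions in $T$.

The branches of $T$ are random. Indeed, given $(B,n)$ and a Borel null set $N$
coded in $V$, inner regularity provides a closed $C\subseteq B\setminus N$ with
$\tr_n(C)=\tr_n(B)$. By $(*)$ and closedness, the extension $(C,n)$ of $(B,n)$
forces $[\dot T]\subseteq C$, and hence $[\dot T]\cap N=\emptyset$.

Now $\PP$ is covered by the countably many sets
\[
Q(n,u,k):=\{(B,n)\in\PP;\ \tr_n(B)=u\text{ and }
\mu(B\wedge[s])\ge 1/k\text{ for all }s\in u\},
\]
where $\emptyset\ne u\subseteq2^n$ and $k\ge1$. By 1.2, Theorem 1 is reduced to
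the following.

\head{1.5} \textsc{Main Claim.} \emph{Each $Q(n,u,k)$ is Fr\'echet-linked.}

\begin{proof}
Let $(B_j,n)\in Q(n,u,k)$ for $j\in\omega$, and let $B$ be the limit of the
$B_j$. By 1.3\,(i) and $B\le\bigvee_jB_j$ we have $\tr_n(B)=u$. In particular,
$(B,n)$ is a condition.

Let $(C,m)\le(B,n)$. Apply 1.3\,(ii) to the finitely many elements
$C\wedge[t]$ with $t\in\tr_m(C)$. It follows that for almost all $j$,
\[
\tr_m(C\wedge B_j)=\tr_m(C),\qquad\text{and so}\qquad
\tr_n(C\wedge B_j)=\tr_n(C)=u=\tr_n(B_j).
\]
For these $j$, the condition $(C\wedge B_j,m)$ extends both $(C,m)$ and
$(B_j,n)$. This proves the claim, and with it Theorem 1.
\end{proof}

\head{1.6} \emph{Proof of Theorem 2.}
By 1.2 it is enough to see that for each $\delta>0$ the set
\[
R_\delta:=\{(p,q)\in\BB\times\BB;\ \mu(p)\ge\delta\text{ and }\mu(q)\ge\delta\}
\]
is Fr\'echet-linked. Given $(p_j,q_j)\in R_\delta$, let $p$ and $q$ be the
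limits of the $p_j$ and of the $q_j$. They are nonzero by 1.3\,(i). By
1.3\,(ii), applied in both coordinates, each extension of $(p,q)$ is compatible
with $(p_j,q_j)$ for almost all $j$. \qed

\section*{\S\,2\quad Meeting perfect sets with old null sets}

\head{2.1}
We now force with $\BB\times\BB$ and prove Theorem 3. Given basic sets $I,J$,
let $H(I,J)$ be the set of conditions $(p,q)$ with
\[
\mu(p\wedge I)\ge\tfrac78\,\mu(I)\qquad\text{and}\qquad
\mu(q\wedge J)\ge\tfrac78\,\mu(J).
\]
By the Lebesgue density theorem, every condition is in one of these countably
many sets. The point of the next lemma is that its bounds do not depend on the
size of $\Omega$.

\head{2.2} \textsc{Lemma.}
\emph{Let $\Omega$ be finite and nonempty, and let $(p_Z,q_Z)\in H(I,J)$ for
$Z\in\Omega$. There is a condition $(p,q)$ with $\mu(p)\ge\mu(I)/2$ and
$\mu(q)\ge\mu(J)/2$ which forces that $(p_Z,q_Z)\in\dot G$ for at least half of
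all $Z\in\Omega$.}

\begin{proof}
Fix Borel representatives. For $x\in I$ let $\varphi(x)$ be the proportion of
$Z\in\Omega$ with $x\notin p_Z$. The mean of $\varphi$ over $I$ is at most
$1/8$. By Markov's inequality, $p:=\{x\in I;\ \varphi(x)\le1/4\}$ has measure
at least $\mu(I)/2$. Define $q$ from $J$ and the $q_Z$ in the same way.

If $(p,q)\in G$, then the first generic real lies outside at most a quarter of
the $p_Z$, and the second lies outside at most a quarter of the $q_Z$. For all
remaining $Z$ we have $(p_Z,q_Z)\in G$.
\end{proof}

\head{2.3} \textsc{Main Claim.}
\emph{Let $\dot S$ name a perfect tree, let $I,J$ be basic sets, and let
$m\ge1$. There is a clopen set $Z$ of measure $2^{-m}$ such that no member of
$H(I,J)$ forces $[\dot S]\cap Z=\emptyset$.}

\begin{proof}
Choose $k$ with $(1-2^{-m})^k<1/2$, and let
$\delta:=\min\{\mu(I),\mu(J)\}/2$. Let $\dot n$ name the first level on which
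$\dot S$ has at least $k$ nodes. By 1.6 and 1.2\,(i), there is $n\ge m$ such
that no member of $R_\delta$ forces $\dot n>n$.

Let $\Omega$ consist of all unions of exactly $2^{n-m}$ of the sets $[s]$,
$s\in2^n$. A uniformly chosen member of $\Omega$ omits $k$ given sets $[s]$
with probability at most $(1-2^{-m})^k$. So if a perfect tree has at least $k$
nodes on level $n$, its set of branches is disjoint from fewer than half of the
members of $\Omega$.

Suppose that for each $Z\in\Omega$ some $(p_Z,q_Z)\in H(I,J)$ forces
$[\dot S]\cap Z=\emptyset$. By 2.2, a member of $R_\delta$ forces that
$[\dot S]$ is disjoint from at least half of the members of $\Omega$. It
therefore forces that $\dot S$ has fewer than $k$ nodes on level $n$, that is,
$\dot n>n$. This contradicts the choice of $n$.
\end{proof}

\head{2.4} \emph{Proof of Theorem 3 from 2.3.}
Every perfect tree in the extension has a name $\dot T$ which all conditions
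force to be a perfect tree. Fix such a name. For $t\in2^{<\omega}$, let
$\dot S_t$ name $\dot T_t$ if $t\in\dot T$, and $\dot T$ otherwise. Let
$\langle(t_m,I_m,J_m);\ m\ge1\rangle$ list, infinitely often each, all triples
of a node and two basic sets. Let $Z_m$ be given by 2.3 for $\dot S_{t_m}$,
$I_m$, $J_m$ and $m$, and put
\[
O_\ell:=\bigcup_{m>\ell}Z_m,\qquad N:=\bigcap_{\ell\in\omega}O_\ell .
\]
As $\mu(O_\ell)\le2^{-\ell}$, the set $N$ is null, and it is coded in $V$.

Each open set $O_\ell$ is forced to meet $[\dot T]$ in a dense subset.
Otherwise there are $t$ and a condition $(p,q)$ forcing $t\in\dot T$ and
$[\dot T_t]\cap O_\ell=\emptyset$. Choose $m>\ell$ with $t_m=t$ and
$(p,q)\in H(I_m,J_m)$. Then $(p,q)$ forces $[\dot S_{t_m}]\cap Z_m=\emptyset$,
against the choice of $Z_m$.

By the Baire category theorem in the extension, $N$ is forced to be comeager in
$[\dot T]$. So $\dot T$ is forced to have a branch which is not random over
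$V$. \qed

\section*{\S\,3\quad Closing remarks}

\head{3.1}
Nothing above depends on the number of factors being two.

\medskip
\textsc{Proposition.} \emph{A finite support product of copies of $\BB$ adds
neither a dominating real nor a perfect set of random reals.}

\begin{proof}
For a finite nonempty set $F$ of coordinates, let $R_\delta^F$ consist of the
conditions supported in $F$ whose coordinates all have measure at least
$\delta$. Compatibility is checked coordinatewise, so the argument of 1.6 shows
that $R_\delta^F$ is Fr\'echet-linked. By 1.2, countable products are ccc and
add no dominating real.

In \S\,2, replace $H(I,J)$ by the set of conditions supported in $F$ whose
coordinate $\alpha$ has relative measure at least $1-1/(4|F|)$ in a basic set
$I_\alpha$, for each $\alpha\in F$. In 2.2 use the threshold $1/(2|F|)$ instead
of $1/4$. The majority condition then lies in $R^F_\delta$, where
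$\delta=\min_\alpha\mu(I_\alpha)/2$, and it still forces that at least half of
the given conditions are in $\dot G$. For a countable product there are only
countably many choices of $F$ and $\langle I_\alpha;\ \alpha\in F\rangle$, so
2.3 and 2.4 go through as written.

An arbitrary product is ccc by the $\Delta$-system lemma. Hence each real it
adds, and in particular each tree, is added by a countable subproduct.
\end{proof}

\head{3.2}
Lemma 1.2 shows more than is stated in it. For each $\PP$-name $\dot f$ for an
element of $\omega^\omega$, it produces a single $g\in V$ such that any
$h\in\omega^\omega\cap V$ which exceeds $g$ infinitely often is forced to
exceed $\dot f$ infinitely often. This is also what the proof of [BrJ, 1.3]
yields. So 1.1--1.5 can replace the original argument in the finite support
iterations of $\PP$ considered in [BrJ, 1.9].

\section*{References}

\begin{description}
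\item[{[BJ]}] \textsc{T. Bartoszy\'nski and H. Judah,} \emph{Jumping with
random reals,} Annals of Pure and Applied Logic, vol.~48 (1990), pp.~197--213.

\item[{[BCM]}] \textsc{J. Brendle, M. A. Cardona and D. A. Mej\'\i a,}
\emph{Filter-linkedness and its effect on preservation of cardinal
characteristics,} Annals of Pure and Applied Logic, vol.~172 (2021);
arXiv:1809.05004.

\item[{[BrJ]}] \textsc{J. Brendle and H. Judah,} \emph{Perfect sets of random
reals,} Israel Journal of Mathematics, vol.~83 (1993), pp.~153--176;
arXiv:math/9209205.

\item[{[Ca]}] \textsc{M. A. Cardona,} \emph{The cardinal characteristics of the
ideal generated by the $F_\sigma$ measure zero subsets of the reals,}
arXiv:2402.04984.

\item[{[Me]}] \textsc{D. A. Mej\'\i a,} \emph{Matrix iterations with vertical
support restrictions,} Proceedings of the 14th and 15th Asian Logic
Conferences, World Scientific, 2019; arXiv:1803.05102.

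\item[{[Mi]}] \textsc{A. W. Miller,} \emph{Some properties of measure and
category,} Transactions of the American Mathematical Society, vol.~266 (1981),
pp.~93--114.

\item[{[Sh]}] \textsc{S. Shelah,} \emph{Covering of the null ideal may have
countable cofinality,} Fundamenta Mathematicae, vol.~166 (2000), pp.~109--136.
\end{description}

\end{document}
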